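\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\B}{B^1_{\infty,1}}
\newcommand{\un}{u\cdot\nabla}

\begin{document}

\title[Endpoint stability for IPM]{Asymptotic stability of the incompressible porous media equation at the Lipschitz endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76S05, 35Q35, 35B35, 76B03}
\keywords{Asymptotic stability, porous media equation, critical Besov spaces}

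\begin{abstract}
We prove that uniformly decreasing stratified densities are asymptotically stable for the incompressible porous media equation on $\T^{d-1}\times\R$, $d\ge2$, in the space $\B$. This is the largest Besov space of Lipschitz functions. It contains $C^{1,\alpha}$ for every $\alpha>0$ and $H^k$ for every $k>1+d/2$. The perturbation need not decay at infinity, and the steady state need not be smoother than the perturbation. For smooth steady states, smallness in $\B$ alone gives uniform bounds in $B^s_{p,q}$, $s>0$, and convergence in $L^p$ at the rate $t^{-s/2}$. Among the spaces $B^s_{p,q}$ with $s>d/p$, stability holds exactly in those that embed in $W^{1,\infty}$.

The stability proof uses no energy estimate. It combines maximal regularity along particle trajectories with a conservation law for the level surfaces of the density.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
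\tableofcontents

\section{Introduction}

\subsection{Incompressible porous media equation}
Let $d\ge2$ and $\Omega:=\T^{d-1}\times\R$, where $\T=\R/2\pi\mathbb Z$. We write points as $x=(y,z)$ and vectors as $u=(u_h,u_d)$, the last component being vertical. The incompressible porous media (IPM) equation is
\begin{equation}\label{IPM}
\partial_t\rho+\un\rho=0,\qquad u=-\nabla\mathsf p-\rho e_d,\qquad \nabla\cdot u=0,\qquad \rho|_{t=0}=\rho_0,
\end{equation}
where $u$ is bounded and has zero horizontal average. Any density $\rho_s=\rho_s(z)$ is a steady state. We are concerned with those for which
\begin{equation}\label{stable}
N:=-\rho_s'\ \text{ is bounded and }\ \inf_{\R}N>0 .
\end{equation}

For $d=2$, the equation is locally well-posed in $C^{1,\alpha}$ and in $H^k$, $k>2$ \cite{CGO}. Solutions can create small scales \cite{KY}, and a recent preprint \cite{Z} constructs finite-time singularities from smooth data. Even near a stable profile, the equation on $\R^2$ is ill-posed in $H^2$ \cite{BCM} and mildly ill-posed in $W^{1,\infty}$ \cite{XY}.

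The stability theory began with Elgindi \cite{E}, who treated $\rho_s=-z$ in $H^{20}$. The regularity was lowered, on various domains, in \cite{CCL,BCP,JK,P}. Bianchini, Jo, Park and Wang \cite{BJPW} reached the Sobolev threshold on $\T\times\R$. They showed that if $k>2$, $N\in C^{k+1}$, and $\rho_0-\rho_s$ is small in $H^k$, then $\rho-\rho_s$ stays small in $H^k$ and $\rho$ converges in $L^2$ at the rate $t^{-k/2}$. Banihashemi, Mohammadkhani and Nguyen \cite{BMN} proved an analogue in a channel for integers $k>2$, and left non-integer $k$ open. For $\rho_s=-z$ on $\R^2$, stability in $H^k$, $k>2$, was obtained independently by Bianchini, Crin-Barat, Shou and Wang \cite{BCSW} and by Li and Li \cite{LL}. The first of these papers needs smallness only in the critical space $\dot B^2_{2,1}$, and the second proves convergence in $H^k$ itself.

All these results are two-dimensional and based on $L^2$. They do not cover $C^{1,\alpha}$, the other classical setting of the local theory. The purpose of this paper is to prove stability in every dimension and in every Besov space of Lipschitz functions.

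\subsection{Main theorems}
We first describe the limit, following \cite{DGL,P,BJPW}. If $\rho-\rho_s$ is small in $C^1$, the level surfaces of $\rho$ are graphs. We define their displacement $h$ and the \emph{measure-preserving stratification} $\rho^*=\rho^*(z)$ by
\begin{equation}\label{defh}
\rho\big(y,z+h(y,z)\big)=\rho_s(z),\qquad \rho^*\big(z+\bar h(z)\big)=\rho_s(z),
\end{equation}
where a bar denotes the average in $y$.

\begin{theorem}\label{thm1}
Let $d\ge2$, and let $\rho_s$ satisfy \eqref{stable} with $N\in B^0_{\infty,1}(\R)$. Then $\rho_s$ is asymptotically stable in $\B(\Omega)$.

More precisely, for every $\eta>0$ there is $\varepsilon>0$ such that, if $\|\rho_0-\rho_s\|_{\B}\le\varepsilon$, then \eqref{IPM} has a unique solution with $\rho-\rho_s\in C([0,\infty);\B)$, and
\[
\sup_{t\ge0}\|\rho(t)-\rho_s\|_{\B}\le\eta,\qquad \lim_{t\to\infty}\|\rho(t)-\rho_0^*\|_{\B}=0 .
\]
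\end{theorem}

For smoother profiles the result is quantitative, and further norms are controlled without being small.

\begin{theorem}\label{thm2}
Let $d\ge2$, let $m\ge2$ be an integer, and let $0<s<m$. Let $\rho_s$ satisfy \eqref{stable} with $N\in C^m_b(\R)$. There are $\varepsilon,C>0$, depending only on $d,m,s,\inf N$ and $\|N\|_{C^m}$, with the following property. If $\theta_0:=\rho_0-\rho_s$ satisfies $\|\theta_0\|_{\B}\le\varepsilon$, then the solution is global. If in addition $\theta_0\in B^s_{p,q}$ for some $p,q\in[1,\infty]$, then for all $t\ge0$,
\begin{gather}
\|\rho(t)-\rho_s\|_{B^s_{p,q}}\le C\|\theta_0\|_{B^s_{p,q}},\label{bound}\\
\|\rho(t)-\rho_0^*\|_{L^p}+(1+t)^{\frac12}\|u_h(t)\|_{L^p}+(1+t)\|u_d(t)\|_{L^p}\le C(1+t)^{-\frac s2}\|\theta_0\|_{B^s_{p,q}}.\label{decay}
\end{gather}
If $q<\infty$, then also $\|\rho(t)-\rho_0^*\|_{B^s_{p,q}}\to0$ as $t\to\infty$.
\end{theorem}

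\begin{remark}
The case $d=p=q=2$, $s=k>2$, $m=\lfloor k\rfloor+1$ contains the main theorem of \cite{BJPW}. Here the $H^k$ norm of $\theta_0$ may be large, the convergence holds in $H^k$, and the velocity decays pointwise in time. The case $d=3$ gives stability in $H^k$ for all $k>5/2$. The case $p=q=\infty$ gives stability in $C^{1,\alpha}$, $0<\alpha<1$, with uniform convergence at the rate $t^{-(1+\alpha)/2}$. For $d=p=2$, the exponent $s/2$ is optimal for the linearized equation \cite[Appendix A]{BJPW}.
\end{remark}

\begin{remark}
If $s>1+d/p$, or if $s=1+d/p$ and $q=1$, then $B^s_{p,q}\hookrightarrow\B$, so smooth profiles are stable in $B^s_{p,q}$. In Appendix \ref{app} we use an argument of Kiselev and Yao to show that they are unstable in every other $B^s_{p,q}$ with $s>d/p$.

The condition $\inf N>0$ is also necessary for relaxation to a decreasing profile. If $\inf N\le0$, there are arbitrarily small smooth perturbations of $\rho_s$ that are stratified, hence steady, and increasing somewhere.
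\end{remark}

\begin{remark}\label{rem:channel}
If $N$ and $\theta_0$ have a common period in $z$, Theorem \ref{thm2} also holds with all norms taken over one period. This covers perturbations on $\T^d$.

It also covers the channel $\T^{d-1}\times(0,1)$. Extend $N$ evenly and $\theta_0$ oddly across the walls. By uniqueness $\theta$ stays odd, so $u_d$ vanishes on the walls. When the extension of $N$ is $C^m$, we obtain stability in the space of odd $H^k$ functions for every real $k\in(1+d/2,m)$. This settles the non-integer case left open in \cite{BMN}. Moreover, Theorem \ref{thm1} applies to every $\rho_s\in C^{1,\alpha}[0,1]$ with $\rho_s'<0$ and to all small $C^{1,\alpha}$ perturbations that vanish on the walls, with no further compatibility condition.
\end{remark}

Since the smallness condition is scaling critical, the whole space follows by a limiting argument.

\begin{corollary}\label{cor}
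Consider the IPM equation on $\R^d$, $d\ge2$, with $\rho=-z+\theta$ and $u\in L^2$. There are $\varepsilon,C>0$ such that every $\theta_0\in L^2\cap\B$ with $\|\theta_0\|_{\dot B^1_{\infty,1}}\le\varepsilon$ generates a unique solution $\theta\in C([0,\infty);L^2\cap\B)$, and
\[
\sup_{t\ge0}\|\theta(t)\|_{\dot B^1_{\infty,1}}\le C\|\theta_0\|_{\dot B^1_{\infty,1}},\qquad \lim_{t\to\infty}\|\theta(t)\|_{\B}=0 .
\]
If also $\theta_0\in H^k$ with $k>d/2$, and $\varepsilon,C$ are allowed to depend on $k$, then $\|\theta(t)\|_{H^k}\le C\|\theta_0\|_{H^k}$ and $\|\theta(t)\|_{H^k}\to0$.
\end{corollary}

For $d=2$ this smallness condition is weaker than those of \cite{BCSW,LL}, since $\dot B^2_{2,1}(\R^2)\hookrightarrow\dot B^1_{\infty,1}(\R^2)$.

\subsection{Brief overview of the proof}

\subsubsection{The linearized equation}
For $\rho_s=-z$, the linearized flow has symbol $e^{-t|\xi_h|^2/|\xi|^2}$. At vertical frequency $2^j$ it behaves like a horizontal heat flow with diffusivity $4^{-j}$. For data in $\B$ one therefore expects
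\[
|\nabla_y\rho|+|\partial_zu_h|\lesssim t^{-1/2},\qquad |\nabla_yu_h|+|\partial_zu_d|\lesssim t^{-1}.
\]
The last rate is attained for $1\ll t\ll4^j$ by $2^{-j}\cos(2^jz)g(y)$, where $g$ is a square wave smoothed at scale $2^{-j}$. So we cannot rely on a bound for $\int_0^\infty\|\nabla u_d\|_{L^\infty}dt$, which is the central quantity in \cite{BJPW,BCSW}.

These rates say that the velocity is small in Lipschitz norm for $t\sim T$, once time is measured in units of $T$ and horizontal length in units of $\sqrt T$. We propagate a bound on $(\rho-\rho_s,u)$ in these variables, uniformly in $T$. The difficulty is that each dyadic time interval produces a small nonlinear error, and these errors are not summable.

\subsubsection{Nonlinear analysis}
The argument has two parts.

\textbf{(A) The density controls the velocity.} The rescaled Darcy law degenerates as $T\to\infty$, so this control has to come from the dynamics. In Section \ref{sec:max} we obtain it from a resolvent estimate, in a norm that measures H\"older continuity in time along trajectories. This is where the sign of $N$ is used. The method adapts H\"older maximal regularity \cite{Lu} and the parametrix of Kato and Tanabe \cite{KT}.

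\textbf{(B) The errors do not accumulate.} The displacement $h$ obeys a conservation law in the horizontal variables alone. In Section \ref{sec:level} we localize this law in vertical frequency and test it against functions transported along the level surfaces. This controls the slowly varying part of the density at time $T/A$, for a large constant $A$, with an error of relative size $A^{-1/2}$. Only the interval $[T/A,T]$ then has to be treated perturbatively.

Coordinates that follow the level sets were used for IPM in \cite{BCSW}, in order to bound $\nabla u_2$ in $L^1_tL^\infty$. In \cite{LL} that bound is avoided by weighting the energy with a power of $\partial_2\rho$. Our use of the Jacobian of the flow along level surfaces rests on a related cancellation.

\subsection{Notations}
We write $\|\cdot\|_p$ for the $L^p$ norm, $p'$ for the conjugate exponent, $D=-i\nabla$, and $\cD=\partial_t+\un$. In Sections \ref{sec:pre}--\ref{sec:level} we fix an integer $m\ge2$ and a number $\beta\in(0,1/4]$, and we assume \eqref{stable} with $N\in C^m_b$. Unless stated otherwise, constants, including those implicit in $\lesssim$ and $\approx$, depend only on $d$, $m$, $\beta$, a lower bound for $N$ and an upper bound for $\|N\|_{C^m}$.

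\section{Preliminaries}\label{sec:pre}

\subsection{Besov spaces and frequency envelopes}
We regard functions as horizontally periodic functions on $\R^d$, and normalize the horizontal measure of a period cell to be one. Horizontal dilations are then isometries of $L^p$. All integral operators below are estimated through integrable majorants on $\R$ or $\R^d$. Hence the estimates do not depend on the period, and they apply unchanged in the vertically periodic setting of Remark \ref{rem:channel}.

Fix an even $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$. Let $S_j=\chi(2^{-j}|D|)$ for $j\ge0$, $S_j=0$ for $j<0$, and $\Delta_j=S_j-S_{j-1}$. Then $\|f\|_{B^s_{p,q}}=\|(2^{js}\|\Delta_jf\|_p)_{j\ge0}\|_{\ell^q}$. The vertical analogues of $S_j$ and $\Delta_j$, defined with $D_d$ in place of $D$, are denoted by $S_j^z$ and $P_j$. A \emph{block of order $j$} is a multiplier $K_j=\psi(2^{-j}D)$, where $\psi$ ranges in a bounded subset of $C_c^\infty(\R^d\setminus\{0\})$, or of $C_c^\infty(\R^d)$ if $j=0$. Estimates for blocks depend on this bounded set.

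We use frequency envelopes as in \cite{T}. A positive sequence $c=(c_j)_{j\ge0}$ is \emph{admissible} if $2^{-(m-2\beta)}\le c_{j+1}/c_j\le2^{-\beta}$ for all $j$. In that case
\begin{equation}\label{sums}
\sum_{l\ge j}c_l\lesssim c_j,\qquad \sum_{l\le j}2^{l(m-\beta)}c_l\lesssim2^{j(m-\beta)}c_j,\qquad 2^{-j(m-\beta)}c_0\le2^{-\beta j}c_j .
\end{equation}
The \emph{envelope} of a nonzero sequence $a_j\ge0$ is
\[
c_j=\sum_{l\le j}2^{-(m-2\beta)(j-l)}a_l+\sum_{l>j}2^{\beta(l-j)}a_l .
\]
If $\beta<s<m-2\beta$ and $(2^{js}a_j)\in\ell^q$, then $c$ is admissible, $a_j\le c_j$, and $\|2^{js}c_j\|_{\ell^q}\le C_s\|2^{js}a_j\|_{\ell^q}$.

For $p\in[1,\infty]$, an admissible $c$ and a function space $\cX$, put
\[
\|f\|_{\cX,c}:=\sup_jc_j^{-1}\|\Delta_jf\|_{\cX},\qquad [f]:=\sup_jc_j^{-1}\|P_jf\|_p .
\]
Since $P_j\Delta_l=0$ for $l<j-2$, we have $[f]\lesssim\|f\|_{L^p,c}$. The norm $[f]$ is invariant under horizontal dilations.

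\subsection{H\"older regularity along the flow}
Let $u$ be a divergence-free field, Lipschitz in $x$, on a time interval $J$ of length at most one. Let $X_t$ be its flow, and define
\[
\|f\|_{Y^p(J)}:=\sup_{t\in J}\|f(t)\|_p+\sup_{t\ne t'\in J}\frac{\|f(t)\circ X_t-f(t')\circ X_{t'}\|_p}{|t-t'|^\beta}.
\]
Since $X_t$ preserves measure, this does not depend on the starting time of the flow, and
\begin{equation}\label{interp}
\|fg\|_{Y^p}\le\|f\|_{Y^\infty}\|g\|_{Y^p},\qquad
\|f\|_{Y^p}\lesssim\|f\|_{L^\infty_tL^p}+\|f\|_{L^\infty_tL^p}^{1-\beta}\|\cD f\|_{L^\infty_tL^p}^{\beta}.
\end{equation}
For a spatial operator $K$, put $K^{(t)}f:=(K(f\circ X_t^{-1}))\circ X_t$. Then $K^{(t)}$ and $K$ have the same norm on $L^p$, and
\begin{equation}\label{conj}
\partial_tK^{(t)}=[\un,K]^{(t)}.
\end{equation}
If $K$ is convolution with $k$, the commutator has kernel $(u(x)-u(x'))\cdot\nabla k(x-x')$. When $\|\nabla u\|_\infty\le1$, it follows that
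\begin{equation}\label{mult}
\|K\|_{Y^p\to Y^p}\lesssim\|k\|_{L^1(\R^d)}+\big\||x|\nabla k\big\|_{L^1(\R^d)} .
\end{equation}
In particular, blocks and the operators $S_j$ are uniformly bounded on $Y^p$.

\begin{lemma}\label{lem:comm}
Let $\cX^p=L^p$, or let $\cX^p=Y^p(J)$ and $\sup_J\|u\|_{W^{1,\infty}}\le1$. For any block $K_j$,
\begin{align*}
\|[\un,K_j]f\|_{\cX^p}&\lesssim c_j\big(\|\nabla u\|_{\cX^\infty}\|f\|_{\cX^p,c}+\|\nabla f\|_{\cX^\infty}\|u\|_{\cX^p,c}\big),\\
\|[N,K_j]f\|_{\cX^p}&\lesssim2^{-\beta j}c_j\|f\|_{\cX^p,c}.
\end{align*}
\end{lemma}

\begin{proof}
Write $u=u^\flat+u^\sharp$ with $u^\flat=S_{j-j_0}u$ and $j_0$ a large constant. Both terms of $[u^\sharp\cdot\nabla,K_j]f$ are bounded by $C\|u^\sharp\|_{\cX^p}\|\nabla f\|_{\cX^\infty}$, and $\|u^\sharp\|_{\cX^p}\lesssim c_j\|u\|_{\cX^p,c}$ by \eqref{sums}. In the remaining commutator we may replace $f$ by $\tilde f=\sum_{|l-j|\le j_0}\Delta_lf$. If $k_j$ is the kernel of $K_j$, that commutator equals
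\[
\int_{\R^d}\int_0^1k_j(x')\,\big((x'\cdot\nabla)u^\flat\big)(x-rx')\cdot\nabla\tilde f(x-x')\,dr\,dx' .
\]
By \eqref{mult}, translation by $x'$ has norm $\lesssim1+2^j|x'|$ on the functions in $\cX^p$ with spectrum in $\{|\xi|\lesssim2^j\}$. Since $\|\nabla\tilde f\|_{\cX^p}\lesssim2^jc_j\|f\|_{\cX^p,c}$, the first estimate follows.

Split $N$ in the same way. By \eqref{interp}, $\|\partial_zN^\flat\|_{\cX^\infty}\lesssim1$ and $\|N^\sharp\|_{\cX^\infty}\lesssim2^{-j(m-\beta)}$. The same argument bounds $[N,K_j]f$ by $C(2^{-j}c_j+2^{-j(m-\beta)}c_0)\|f\|_{\cX^p,c}$, and \eqref{sums} concludes the proof.
\end{proof}

\subsection{Stratification and level surfaces}
In this subsection $\partial=\partial_z$, and Sobolev norms involve vertical derivatives only. Let $\theta=\rho-\rho_s$ and $\Phi(y,z)=(y,z+h(y,z))$. The first relation in \eqref{defh} is equivalent to
\begin{equation}\label{pair}
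\theta\circ\Phi=\int_0^hN(z+r)\,dr .
\end{equation}
Let $\kappa>0$ be small. By the implicit function theorem, if either of $\theta,h$ is $O(\kappa)$ in $W^{1,\infty}$, then \eqref{pair} determines the other, which is also $O(\kappa)$ in $W^{1,\infty}$. We then call $(\theta,h)$ a \emph{pair}. For a pair, $\|\nabla_yh\|_\infty\lesssim\|\nabla_y\theta\|_\infty$, and $\Phi$ has Jacobian $1+O(\kappa)$. With $\theta^*:=\rho^*-\rho_s$, also $(\theta^*,\bar h)$ is a pair.

The Gagliardo--Nirenberg inequality $\|\partial^if\|_{pk/i}\lesssim\|f\|_\infty^{1-i/k}\|\partial^kf\|_p^{i/k}$, $0\le i\le k$ \cite{Ni}, and H\"older's inequality give
\begin{equation}\label{tame}
\Big\|\prod_i(\partial^{k_i}f_i)\circ\Phi_i\Big\|_p\lesssim\sum_i\|\partial^kf_i\|_p\prod_{i'\ne i}\|f_{i'}\|_\infty,\qquad k=\sum_ik_i,
\end{equation}
for any changes of variables $\Phi_i$ with Jacobians comparable to one. The next lemma contains paracomposition estimates in the spirit of \cite{Al}.

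\begin{lemma}\label{lem:comp}
Let $(\theta,h)$ be a pair with $[\theta]<\infty$, and let $j\ge1$. Then
\begin{gather}
[h]+[\theta^*]\lesssim[\theta],\qquad \|\theta-\theta^*\|_p\lesssim\|\theta-\bar\theta\|_p,\label{compa}\\
\|(P_j\theta)\circ\Phi-NP_jh\|_p\lesssim(\kappa+2^{-\beta j})c_j[\theta].\label{compb}
\end{gather}
If $\|P_l\Psi\|_p\le a2^{-l}c_l$ for all $l$ and $\|\partial^2\Psi\|_\infty\le a'$, then
\begin{equation}\label{compc}
\|P_j(\Psi\circ\Phi)-(\partial\Psi\circ\Phi)P_jh\|_p\lesssim2^{-j}c_j\big(a+a'[\theta]\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $f^\flat=S_j^zf$ and $f^\sharp=f-f^\flat$. By \eqref{sums},
\begin{equation}\label{flat}
\|f^\sharp\|_p+2^{-jm}\|f^\flat\|_{W^{m,p}}+2^{-j(m-\beta)}\|f^\flat\|_{W^{m-1,p}}\lesssim c_j[f].
\end{equation}
For $j\ge1$ and any $k\ge0$ we can write $P_j=2^{-jk}Q\partial^k$. Here and below $Q$ denotes vertical convolution with $2^j\mathsf q(2^j\cdot)$ for a Schwartz function $\mathsf q$ that depends only on $k$.

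\textbf{Proof of \eqref{compa}.} Subtracting the identities \eqref{pair} for two pairs gives
\begin{equation}\label{diff}
|(\theta_1-\theta_2)\circ\Phi_1-N(h_1-h_2)|\lesssim\kappa|h_1-h_2|,\quad\text{so}\quad\|\theta_1-\theta_2\|_p\approx\|h_1-h_2\|_p .
\end{equation}
Suppose that one member of a pair lies in $W^{m,p}\cap W^{m,\infty}$. Differentiating \eqref{pair} repeatedly shows that the other does too. Moreover, for $1\le k\le m$,
\begin{equation}\label{der}
\|(\partial^k\theta)\circ\Phi-N\partial^kh\|_p\lesssim\kappa\big(\|\partial^k\theta\|_p+\|\partial^kh\|_p\big)+\|h\|_{W^{k-1,p}} .
\end{equation}
Indeed, each term of $\partial^k(\theta\circ\Phi)-(\partial^k\theta)\circ\Phi$ is a product of derivatives of $\partial\theta$ and $\partial h$, of total order $k-1$, with at least two factors. So \eqref{tame} applies and gives the factor $\kappa$. The $k$-th derivative of the right side of \eqref{pair} consists of $N(z+h)\partial^kh$, a term $O(|h|)$, and bounded multiples of products of derivatives of $\partial h$ of total order at most $k-2$. This proves \eqref{der}. By induction, $\|\theta\|_{W^{k,p}}\approx\|h\|_{W^{k,p}}$ for $k\le m$.

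Now let $(\theta^\flat,h^\natural)$ be the pair determined by $\theta^\flat$. By \eqref{flat} and \eqref{diff}, for all $j\ge0$,
\[
\|P_jh\|_p\lesssim\|h-h^\natural\|_p+2^{-jm}\|h^\natural\|_{W^{m,p}}\lesssim c_j[\theta].
\]
Thus $[h]\lesssim[\theta]$. Exchanging the roles of the two members gives $[\theta^*]\lesssim[\bar h]\le[h]$. Finally, if $(\bar\theta,g)$ is a pair, then $g$ is independent of $y$, so
\[
\|\theta-\theta^*\|_p\lesssim\|h-\bar h\|_p\le2\|h-g\|_p\lesssim\|\theta-\bar\theta\|_p .
\]

\textbf{Proof of \eqref{compb}.} By \eqref{diff}, $\|h-h^\natural\|_\infty\lesssim\kappa2^{-j}$. Let $\tilde h$ be $h$ or $h^\natural$, and let $\tilde\Phi$ be the corresponding map. Suppressing $y$, the operator $f\circ\tilde\Phi\mapsto(Qf)\circ\Phi$ has kernel
\[
2^j\mathsf q\big(2^j(z-z'+h(z)-\tilde h(z'))\big)\big(1+\partial\tilde h(z')\big).
\]
This differs from the kernel of $Q$ by $O(\kappa2^j\langle2^j(z-z')\rangle^{-2})$. Therefore
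\[
\|(Qf)\circ\Phi-Q(f\circ\tilde\Phi)\|_p\lesssim\kappa\|f\|_p,\quad\text{and also}\quad\|[Q,N]f\|_p\lesssim2^{-j}\|f\|_p .
\]
Write $\simeq$ for equality up to an error bounded by the right side of \eqref{compb}. These two estimates and \eqref{flat}--\eqref{der} give
\begin{align*}
(P_j\theta^\sharp)\circ\Phi&\simeq P_j(\theta^\sharp\circ\Phi)\simeq P_j\big(N(h-h^\natural)\big)\simeq NP_j(h-h^\natural),\\
(P_j\theta^\flat)\circ\Phi&\simeq2^{-jm}Q\big((\partial^m\theta^\flat)\circ\Phi^\natural\big)\simeq2^{-jm}Q(N\partial^mh^\natural)\simeq NP_jh^\natural .
\end{align*}
Adding the two lines proves \eqref{compb}.

\textbf{Proof of \eqref{compc}.} We have $2^j\|\Psi^\sharp\|_p+\|\partial\Psi^\sharp\|_p\lesssim ac_j$ and $\|P_jh\|_\infty\lesssim2^{-j}$. This bounds the contribution of $\Psi^\sharp$, so we may replace $\Psi$ by $\Psi^\flat$. Suppress $y$, and put $\phi=z+h$, $\phi^\flat=z+h^\flat$ and
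\[
F_z(r):=\Psi^\flat(r)-\partial\Psi^\flat(\phi(z))\,r .
\]
Since $P_j$ annihilates affine functions, the quantity to estimate is $P_j(F_z\circ\phi)(z)$. For $r$ between $\phi(z')$ and $\phi^\flat(z')$, we have $|F_z'(r)|\lesssim a'(|z-z'|+2^{-j})$. Replacing $F_z\circ\phi$ by $F_z\circ\phi^\flat$ therefore costs at most $Ca'2^{-j}\|h^\sharp\|_p$ in $L^p$.

Next,
\[
\partial^{m+1}(F_z\circ\phi^\flat)=(F_z'\circ\phi^\flat)\,\partial^{m+1}h^\flat+g,
\]
where $g$ does not depend on the parameter $z$. It is a sum of products of one derivative of $\partial^2\Psi^\flat$, composed with $\phi^\flat$, and derivatives of $\partial\phi^\flat$, of total order $m-1$. By \eqref{tame},
\[
\|g\|_p\lesssim\|\partial^{m+1}\Psi^\flat\|_p+a'\|\partial^mh^\flat\|_p\lesssim2^{jm}c_j(a+a'[h]).
\]
After applying $Q$ and evaluating at $z$, the first term contributes at most $Ca'2^{-j}\|\partial^{m+1}h^\flat\|_p\lesssim a'2^{jm}c_j[h]$. Since $P_j=2^{-j(m+1)}Q\partial^{m+1}$, we obtain \eqref{compc}.
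\end{proof}

\section{Local wellposedness and rescaling}

We will need a family of equations that is closed under horizontal dilations. For $\delta\in(0,1]$, consider
\begin{equation}\label{S}
\cD\theta=Nu_d,\qquad u=(-\partial_z\Psi,\nabla_y\cdot\Psi),\qquad \Psi=(-\delta\Delta_y-\partial_z^2)^{-1}\nabla_y\theta,\qquad\bar\Psi=0 .
\end{equation}
In Fourier variables,
\begin{equation}\label{symbol}
\hat u=\frac{(\xi_h\xi_d,\,-|\xi_h|^2)}{\delta|\xi_h|^2+\xi_d^2}\,\hat\theta .
\end{equation}
For $\delta=1$ this is \eqref{IPM} with $\theta=\rho-\rho_s$. \emph{When working with \eqref{S}, we prescribe the initial datum $\theta_0$ at time $t=1$.} For any block $K_j$,
\begin{equation}\label{loc}
\cD K_j\theta=NK_ju_d+[\un,K_j]\theta-[N,K_j]u_d .
\end{equation}

\begin{proposition}\label{prop:lwp}
Each $\theta_0\in\B(\Omega)$ generates a unique maximal solution $\theta\in C([1,T^*);\B)$ of \eqref{S}, and $T^*=\infty$ if $\|\theta(t)\|_{\B}$ stays bounded. For $T<T^*$, the solution map is defined near $\theta_0$ and is continuous from $\B$ to $C([1,T];\B)$. For all $p$ and all admissible $c$,
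\begin{equation}\label{gron}
\|\theta(t)\|_{L^p,c}\le\|\theta_0\|_{L^p,c}\exp\Big(C_\delta\int_1^t\big(1+\|\theta(\tau)\|_{\B}\big)d\tau\Big).
\end{equation}
\end{proposition}

\begin{proof}
We follow the usual argument for transport equations, see \cite[Chapters 3 and 7]{BCD}. Since $\bar u=0$, we have $\Delta_0u=0$, and \eqref{symbol} gives $\|\Delta_ju\|_p\le C_\delta\|\Delta_j\theta\|_p$. Integrating \eqref{loc} along the flow and using Lemma \ref{lem:comm} yields \eqref{gron} as an a priori estimate.

The same computation applies to the scheme $(\partial_t+u^n\cdot\nabla)\theta^{n+1}=Nu_d^n$, $\theta^{n+1}(1)=S_n\theta_0$. Take first $p=\infty$ and the envelope $c$ of $(\|\Delta_j\theta_0\|_\infty)$. We get $\|\Delta_j\theta^n\|_\infty\lesssim c_j$ on an interval whose length depends only on $\delta$ and $\|\theta_0\|_{\B}$. On this interval the iterates are then bounded in every norm $\|\cdot\|_{L^p,c}$ that is finite initially.

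For two solutions bounded in $\B$, the quantity $e(t)=\|\theta_1-\theta_2\|_\infty$ satisfies
\[
\|u_1-u_2\|_\infty\le C\sum_j\min(e,2^{-j})\le Ce\log(2+1/e),\qquad e(t)\le e(1)+C\int_1^te\log(2+1/e)\,d\tau .
\]
Osgood's lemma gives uniqueness and continuous dependence in $L^\infty$. Applied to $\limsup_{n,n'}\sup_{\tau\le t}\|\theta^n-\theta^{n'}\|_\infty$, it also gives convergence of the scheme. The envelope controls the high frequencies uniformly in time, and $(2^jc_j)\in\ell^1$ depends continuously on $\theta_0$. Hence continuity in time and in the datum both hold in $\B$. Iterating in time finishes the proof.
\end{proof}

For $1\le T<T^*$, we define the solution \emph{in the frame $T$} by
\[
\theta^T(t,y,z)=\theta(Tt,\sqrt Ty,z),\qquad u^T(t,y,z)=(\sqrt Tu_h,\,Tu_d)(Tt,\sqrt Ty,z).
\]
It solves \eqref{S} with parameter $\delta/T$ and horizontal period $2\pi/\sqrt T$, and its stream function is $\Psi^T=\sqrt T\,\Psi(Tt,\sqrt Ty,z)$. Nonzero horizontal frequencies now have length at least $\sqrt T$, so
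\begin{equation}\label{low}
\Delta_ju^T=0\quad\text{and}\quad\Delta_j\big(\theta^T-\overline{\theta^T}\big)=0\qquad\text{if }2^j\le\sqrt T .
\end{equation}
Let $I_T=[\max(\frac12,\frac1T),1]$. Using the flow of $u^T$ to define $Y^p$, we set
\begin{gather*}
a_j^p(T):=\|\Delta_j\theta^T\|_{Y^p(I_T)}+\|\Delta_ju^T\|_{Y^p(I_T)},\\
\cZ(T):=\sum_j2^ja_j^\infty(T),\qquad \cM(T):=\sup_{1\le T'\le T}\ \sup_j\ c_j^{-1}a_j^p(T').
\end{gather*}
Note that $\|\theta_0\|_{L^p,c}\le\cM(1)$. Passing to the frame $T$ does not decrease frequencies, so
\begin{equation}\label{back}
\|\Delta_j\theta(T)\|_p\lesssim\sum_{l\ge j-2}a_l^p(T),\qquad \|\theta(T)\|_{\B}\lesssim\cZ(T).
\end{equation}

\begin{lemma}\label{lem:finite}
The function $\cZ$ is continuous on $[1,T^*)$. For $T<T^*$ we have $\cM(T)\le C\|\theta_0\|_{L^p,c}$, where $C$ also depends on $\delta$, $T$ and $\sup_{[1,T]}\|\theta\|_{\B}$.
\end{lemma}

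\begin{proof}
For $T'\le T$, the function $\Delta_j(\theta^{T'},u^{T'})$, written in the original variables, has the form $K_j\theta$ for a block that depends continuously on $T'$. By \eqref{loc}, \eqref{gron} and Lemma \ref{lem:comm}, both $K_j\theta$ and $\cD K_j\theta$ are bounded in $L^p$ by $Cc_j\|\theta_0\|_{L^p,c}$. The bound on $\cM$ follows from \eqref{interp}. Since $K_j\theta$ is Lipschitz along the flow and $\beta<1$, each $a_j^\infty$ is continuous. The series defining $\cZ$ converges locally uniformly, by the bound on $\cM$ for the envelope of $(\|\Delta_j\theta_0\|_\infty)$.
\end{proof}

\section{Maximal regularity estimates}\label{sec:max}

In this section and the next, $\theta$ solves \eqref{S}, $\|\theta_0\|_{L^p,c}<\infty$, $4\le T<T^*$, and
\begin{equation}\label{boot}
\cZ(T')\le\kappa\qquad\text{for }1\le T'\le T,
\end{equation}
where $\kappa$ is small. \emph{No constant in these two sections depends on $\delta$.} We abbreviate
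\[
\cM=\cM(T),\qquad J=[\tfrac14,1],\qquad \omega=\kappa+T^{-\beta/2}.
\]
The operator $\Delta_j$ of the frame $T$ is a block of order $j$ in the frame $T'$, with bounds that depend only on $T/T'$. Using the frames $T$ and $T/2$, and \eqref{mult}, we obtain
\begin{equation}\label{frameY}
\|(\theta^T,u^T)\|_{Y^\infty(J)}+\|\nabla(\theta^T,u^T)\|_{Y^\infty(J)}\lesssim\kappa,\qquad\|(\theta^T,u^T)\|_{Y^p(J),c}\lesssim\cM .
\end{equation}
Similarly, if $4\le A\le T$ and $t\in[1/A,1]$, the frame $Tt$ gives
\begin{equation}\label{frameL}
\|\nabla(\theta^T,u^T)(t)\|_\infty\le C_A\kappa,\qquad\|(\theta^T,u^T)(t)\|_{L^p,c}\le C_A\cM .
\end{equation}

For the rest of this section we work in the frame $T$. We drop the superscript and write $\delta$ for $\delta/T$. Away from $\xi_h=0$, \eqref{symbol} reads
\begin{equation}\label{Lambda}
\theta=-\Lambda u_d,\qquad\Lambda:=\delta+|D_h|^{-2}D_d^2 .
\end{equation}
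Let $\Pi$ be a block of order $j$ whose symbol vanishes for $|\xi_h|\le2^{j-5}$, and equals one where $|\xi_h|\ge2^{j-4}$ and $|\xi|\le2^j$. Since $N$ commutes with horizontal multipliers, we can define
\[
R(\lambda):=\Pi(\lambda\Lambda+N)^{-1}
\]
by solving an ordinary differential equation in $z$ for each $\xi_h$.

\begin{lemma}\label{lem:res}
The operator $R(\lambda)$ is holomorphic near the set $\{|\lambda|\ge1,\ |\arg\lambda|\le3\pi/4\}$. On this set, and at each time in $J$,
\[
\|R(\lambda)\|_{L^p\to L^p}\lesssim(1+\delta|\lambda|)^{-1},\qquad\|[\un,R(\lambda)]\|_{L^p\to L^p}\lesssim\kappa|\lambda|^{1/2}.
\]
\end{lemma}

\begin{proof}
We first estimate the kernel. This step uses only the upper and lower bounds of $N$, so after a dilation we may assume $j=0$. With $a=|\xi_h|^2\approx1$,
\[
\lambda\Lambda+N=\frac\lambda a\,\mathcal H,\qquad\mathcal H=-\partial_z^2+a\Big(\delta+\frac N\lambda\Big).
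\]
Put $\mu^2=\delta+|\lambda|^{-1}$ and $\vartheta=\frac12\arg\lambda$. The potential in $\mathcal H$ is $O(\mu^2)$, and
\[
\operatorname{Re}\,e^{i\vartheta}\langle\mathcal Hf,f\rangle=\cos\vartheta\int_\R\Big(|f'|^2+a\big(\delta+N/|\lambda|\big)|f|^2\Big)dz\gtrsim\|f'\|_2^2+\mu^2\|f\|_2^2 .
\]
This coercivity persists when $a$ moves in a small fixed complex neighborhood. As in \cite{CT}, it also persists when $\mathcal H$ is conjugated by $e^{g}$, where $g$ is bounded, $|g'|\le\gamma\mu$, and $\gamma>0$ is a small constant. Since $\mu\|f\|_\infty^2\le\|f'\|_2^2+\mu^2\|f\|_2^2$, the Lax--Milgram lemma applies with a Dirac mass as the source. It bounds the Green function of $\mathcal H$ by $C\mu^{-1}e^{-\gamma\mu|z-z'|}$. Cauchy's formula gives the same bound for its derivatives in $a$.

Hence, after a smooth cutoff to $|\xi_h|\approx1$, the kernel of $(\lambda\Lambda+N)^{-1}$ is bounded by
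\[
C|\lambda|^{-1}\mu^{-1}e^{-\gamma\mu|z-z'|}\langle y-y'\rangle^{-d-1}.
\]
This function of $x-x'$ has integral $\lesssim(|\lambda|\mu^2)^{-1}=(1+\delta|\lambda|)^{-1}$, which proves the first estimate. Its first moment is $\lesssim\mu^{-1}\le|\lambda|^{1/2}$. Let $k(x,x')$ be the kernel of $R(\lambda)$, and let the derivative $\nabla_x$ fall on $\Pi$. We find that $|x-x'||\nabla_xk(x,x')|$ is bounded by a function of $x-x'$ with integral $\lesssim|\lambda|^{1/2}$. These bounds are invariant under dilation, so they hold for every $j$.

Since $\nabla\cdot u=0$ and $R$ commutes with $\nabla_y$,
\[
[\un,R]f=\int\big(u(x)-u(x')\big)\cdot\nabla_xk(x,x')f(x')\,dx'+[\partial_z,R](u_df).
\]
The operator $[\partial_z,R]=-RN'(\lambda\Lambda+N)^{-1}$ is uniformly bounded on $L^p$ by the kernel estimate. As $\|u\|_{W^{1,\infty}}\lesssim\kappa$, the second estimate follows.
\end{proof}

\begin{proposition}\label{prop:max}
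If $2^j>\sqrt T$, then
\[
\|\Delta_ju\|_{Y^p([\frac12,1])}\lesssim\|\Delta_j\theta\|_{Y^p(J)}+\omega c_j\cM .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: a scalar equation.} Let $K_j=(1-\chi(2^{3-j}|D_h|))\Delta_j$. On the spectrum of $\Delta_j-K_j$ we have $|\xi_d|\ge2^{j-3}$. By \eqref{symbol} and \eqref{mult}, $\|(\Delta_j-K_j)u\|_{Y^p}\lesssim\|\Delta_j\theta\|_{Y^p}$. On the spectrum of $K_j$ we have $|\xi_h|\ge2^{j-4}$, so $K_ju_h$ is a block applied to $w:=K_ju_d$. It therefore suffices to estimate $w$.

We have $\Pi w=w$ and $K_j\theta=-\Lambda\Pi w$, and $\Lambda\Pi$ is a block. Thus \eqref{loc} becomes
\[
\Lambda\Pi\,\cD w+Nw=F:=-[\un,K_j]\theta+[N,K_j]u_d-[\un,\Lambda\Pi]w .
\]
By Lemma \ref{lem:comm} and \eqref{frameY}, $\|F\|_{Y^p(J)}\lesssim\omega c_j\cM$. Let $\zeta(t)$ be a smooth function that vanishes near $t_1:=1/4$ and equals one on $[\frac12,1]$. Then $W=\zeta w$ and $G=\zeta F-\zeta'K_j\theta$ vanish at $t_1$ and satisfy
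\begin{equation}\label{W}
\Lambda\Pi\,\cD W+NW=G,\qquad\|G\|_{Y^p(J)}\lesssim\|\Delta_j\theta\|_{Y^p(J)}+\omega c_j\cM .
\end{equation}

\textbf{Step 2: a parametrix.} For $0<\sigma\le1$, let $\Gamma$ be the boundary of $\{|\lambda|\ge1/\sigma,\ |\arg\lambda|\le3\pi/4\}$, oriented upwards. Put
\[
V(\sigma)=\frac1{2\pi i}\int_\Gamma e^{\lambda\sigma}R(\lambda)\frac{d\lambda}\lambda,\qquad E(\sigma)=\Pi^2-V(\sigma)N\Pi .
\]
The identity $R(\lambda)(\lambda\Lambda+N)\Pi=\Pi^2$ gives $E=V'\Lambda\Pi$. The commutators of $\un$ with $N$ and with $\Pi$ have norm $O(\kappa)$ on $L^p$. So Lemma \ref{lem:res} gives, in operator norm on $L^p$ and for $n=0,1,2$,
\begin{equation}\label{V}
\|\partial_\sigma^nV\|\lesssim\sigma^{-n},\qquad\|[\un,\partial_\sigma^nV]\|+\|[\un,\partial_\sigma^nE]\|\lesssim\kappa\sigma^{-n-\frac12}.
\end{equation}
It also gives $\|V\|+\sigma\|V'\|\lesssim\sigma/\delta$. We use this only to see that $V(0)=0$ and that the integrals below converge.

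By \eqref{W}, the material derivative in $\tau$ of $E(t-\tau)W(\tau)$ is
\[
V'(t-\tau)G(\tau)+[\un,E(t-\tau)]W(\tau).
\]
Let $\tilde f(\tau)=f(\tau)\circ X_\tau$ and $H(t,\tau)=V(t-\tau)^{(\tau)}$. Integrating along the flow and using \eqref{conj}, we obtain $\tilde W=I_1+I_2$, where
\begin{align*}
I_1(t)&=-\int_{t_1}^t\partial_\tau H(t,\tau)\tilde G(\tau)\,d\tau,\\
I_2(t)&=\int_{t_1}^t\Big([\un,V(t-\tau)]^{(\tau)}\tilde G(\tau)+[\un,E(t-\tau)]^{(\tau)}\tilde W(\tau)\Big)d\tau .
\end{align*}

\textbf{Step 3: H\"older estimates.} Let $t<t'=t+r$ lie in $J$. By \eqref{V} and the bound $\int_0^r\sigma^{-1/2}d\sigma+r\int_r^1\sigma^{-3/2}d\sigma\lesssim r^{1/2}$,
\[
\|I_2(t')-I_2(t)\|_p\lesssim\kappa r^{1/2}\sup_J\big(\|G\|_p+\|W\|_p\big)\lesssim r^\beta\big(\|G\|_{Y^p}+\kappa c_j\cM\big).
\]
For $I_1$, \eqref{conj} and \eqref{V} give
\[
\|H\|+(t-\tau)\big(\|\partial_tH\|+\|\partial_\tau H\|\big)+(t-\tau)^2\|\partial_t\partial_\tau H\|\lesssim1 .
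\]
Since $H(t,t)=0$, we can write
\begin{align*}
I_1(t')-I_1(t)={}&-\int_{t_1}^t\big(\partial_\tau H(t',\tau)-\partial_\tau H(t,\tau)\big)\big(\tilde G(\tau)-\tilde G(t)\big)d\tau\\
&-\int_t^{t'}\partial_\tau H(t',\tau)\big(\tilde G(\tau)-\tilde G(t')\big)d\tau\\
&+\big(H(t',t_1)-H(t,t_1)\big)\tilde G(t)+H(t',t)\big(\tilde G(t')-\tilde G(t)\big).
\end{align*}
Recall that $\tilde G(t_1)=0$. The four terms are bounded by $C\|G\|_{Y^p}$ times, respectively,
\[
\int_0^1\frac{r\sigma^\beta\,d\sigma}{\sigma(\sigma+r)},\qquad\int_0^r\sigma^{\beta-1}d\sigma,\qquad\min\Big(1,\frac r{t-t_1}\Big)(t-t_1)^\beta,\qquad r^\beta .
\]
Each of these is $O(r^\beta)$. As $W(t_1)=0$, we conclude that $\|W\|_{Y^p(J)}\lesssim\|G\|_{Y^p(J)}+\kappa c_j\cM$. With \eqref{W}, this proves the proposition.
\end{proof}

\section{Level surface analysis}\label{sec:level}

We keep the assumption \eqref{boot} and return to the original variables. For $1\le t\le T$, the frame $t$ gives
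\begin{equation}\label{orig}
\|\theta\|_\infty+\|\partial_z\theta\|_\infty+\sqrt t\,\big(\|\nabla_y\theta\|_\infty+\|\partial_zu_h\|_\infty\big)+t\|\nabla_yu_h\|_\infty\lesssim\kappa,\qquad[\theta]\lesssim\cM .
\end{equation}
In that frame, $\Delta\Psi^t=\nabla_yu_d^t-\partial_zu_h^t$ and $\Delta_0\Psi^t=0$. Hence
\begin{equation}\label{psi}
\|P_l\Psi(t)\|_p\lesssim t^{-1/2}2^{-l}c_l\cM,\qquad\|\partial_z^2\Psi(t)\|_\infty\lesssim\kappa t^{-1/2}.
\end{equation}
Let $(\theta(t),h(t))$ be the pair determined by the solution; $h$ is $C^1$ in all variables. The level surfaces move with the fluid, so
\begin{equation}\label{law}
\partial_th=u_d\circ\Phi-(u_h\circ\Phi)\cdot\nabla_yh=\nabla_y\cdot(\Psi\circ\Phi).
\end{equation}
In particular, $\bar h$ and $\theta^*$ do not depend on time.

\begin{lemma}\label{lem:dual}
For $1\le t_0\le T$, $l\ge1$ and every test function $\varphi$,
\[
|\langle P_lh(t_0),\varphi\rangle|\lesssim c_l\Big(\|\theta_0\|_{L^p,c}\|\varphi\|_{p'}+2^{-l}\sqrt{t_0}\,\cM\|\nabla_y\varphi\|_{p'}\Big).
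\]
\end{lemma}

\begin{proof}
Let $U=u_h\circ\Phi=-\partial_z\Psi\circ\Phi$. By \eqref{law}, \eqref{psi} and \eqref{compc},
\[
\partial_tP_lh+\nabla_y\cdot(UP_lh)=\nabla_y\cdot F_l,\qquad\|F_l(t)\|_p\lesssim t^{-1/2}2^{-l}c_l\cM .
\]
Extend $\varphi$ to $t\le t_0$ by solving $\partial_t\varphi+U\cdot\nabla_y\varphi=0$.

The flow of $(U,0)$ from time $t$ to time $t_0$ is $\Phi_{t_0}^{-1}\circ X_{t_0}\circ X_t^{-1}\circ\Phi_t$. Its Jacobian is therefore $1+O(\kappa)$, however long the time interval is. Moreover, \eqref{orig} gives
\[
|\nabla_yU|\le\|\nabla_yu_h\|_\infty+\|\partial_zu_h\|_\infty\|\nabla_yh\|_\infty\le\frac1{4t}
\]
for small $\kappa$. It follows that
\[
\|\varphi(t)\|_{p'}\lesssim\|\varphi\|_{p'},\qquad\|\nabla_y\varphi(t)\|_{p'}\lesssim(t_0/t)^{1/4}\|\nabla_y\varphi\|_{p'} .
\]
Now integrate the identity $\frac d{dt}\langle P_lh,\varphi\rangle=-\langle F_l,\nabla_y\varphi\rangle$ over $[1,t_0]$. The lemma follows because $[h(1)]\lesssim\|\theta_0\|_{L^p,c}$ by \eqref{compa}, and $\int_1^{t_0}t^{-1/2}(t_0/t)^{1/4}dt\le4\sqrt{t_0}$.
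\end{proof}

\begin{proposition}\label{prop:density}
For every $\eta\in(0,1)$ there are $\kappa_\eta,T_\eta,C_\eta>0$ such that, if \eqref{boot} holds with $\kappa\le\kappa_\eta$ and $T\ge T_\eta$, then for all $j\ge0$,
\[
\sup_{t\in J}\|\Delta_j\theta^T(t)\|_p\le c_j\big(C_\eta\|\theta_0\|_{L^p,c}+\eta\cM\big).
\]
\end{proposition}

\begin{proof}
Let $0<b\le1/8$ and $A\ge4$ be constants to be chosen, and assume $T\ge\max(A,16b^{-2})$. Suppose first that $2^j>\sqrt T$. In the frame $T$, put
\[
K_j=\big(1-\chi(b^{-1}2^{-j}D_d)\big)\Delta_j .
\]

\textbf{Estimate for $(\Delta_j-K_j)\theta^T$.} On the spectrum of this function, $|\xi_d|\le b2^j$ and $|\xi_h|\ge2^{j-3}$. By \eqref{Lambda}, \eqref{frameY} and Bernstein's inequalities in $y$ and in $z$,
\begin{equation}\label{fast}
\sup_J\|(\Delta_j-K_j)\theta^T\|_p\le C(T^{-1}+b^2)c_j\cM,
\end{equation}
with $C$ independent of $b$.

\textbf{Estimate for $K_j\theta^T$ at time $1/A$.} We work in the original variables at time $t_0=T/A$, and keep the name $K_j$ for the rescaled multiplier. Let $g$ be a test function with $\|g\|_{p'}=1$. Then $g_j=K_j^*g$ satisfies
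\[
\|g_j\|_{p'}+2^{-j}\|\partial_zg_j\|_{p'}+2^{-j}\sqrt T\|\nabla_yg_j\|_{p'}\le C_b .
\]
Put $\varphi=N\,(g_j\circ\Phi)$. Since $|\nabla_yh(t_0)|\lesssim\kappa t_0^{-1/2}$,
\[
\|\varphi\|_{p'}\le C_b,\qquad\|\nabla_y\varphi\|_{p'}\le C_b2^jt_0^{-1/2}(A^{-1/2}+\kappa).
\]
We have $K_jP_l=0$ unless $b2^{j-1}\le2^l\le2^{j+2}$, and all such $l$ are at least one. For these $l$, a change of variables and \eqref{compb} give
\[
\langle K_jP_l\theta,g\rangle=\big\langle(P_l\theta)\circ\Phi,(1+\partial_zh)\,g_j\circ\Phi\big\rangle=\langle P_lh,\varphi\rangle+O(C_b\,\omega c_j\cM).
\]
Applying Lemma \ref{lem:dual} and summing in $l$, we obtain
\begin{equation}\label{slow}
\|K_j\theta^T(1/A)\|_p\le C_bc_j\big(\|\theta_0\|_{L^p,c}+(A^{-1/2}+\omega)\cM\big).
\end{equation}

\textbf{Estimate for $K_j\theta^T$ on $[1/A,1]$.} On the spectrum of $K_j$ we have $|\xi_d|\ge b2^{j-1}$, so \eqref{symbol} gives $\|K_ju_d^T\|_p\le C_b\|K_j\theta^T\|_p$. By \eqref{loc}, \eqref{frameL} and Lemma \ref{lem:comm},
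\[
\|\cD K_j\theta^T\|_p\le C_b\|K_j\theta^T\|_p+C_{A,b}\,\omega c_j\cM\qquad\text{on }[1/A,1].
\]
This interval has length less than one, so the factor in Gr\"onwall's inequality does not depend on $A$. Together with \eqref{fast} and \eqref{slow}, this yields
\[
\sup_J\|\Delta_j\theta^T\|_p\le c_j\Big(C_b\|\theta_0\|_{L^p,c}+\big(Cb^2+C_bA^{-1/2}+C_{A,b}\,\omega\big)\cM\Big).
\]
We choose first $b$, then $A$, and finally $\kappa_\eta$ and $T_\eta$. This proves the claim when $2^j>\sqrt T$.

\textbf{Low frequencies.} Let $2^j\le\sqrt T$. Since $\theta^*$ does not depend on time, \eqref{compa} and \eqref{low} give
\[
\|\Delta_j\theta^T\|_p\lesssim\|P_j\theta_0^*\|_p+\big\|\theta^T-\overline{\theta^T}\big\|_p\lesssim c_j\|\theta_0\|_{L^p,c}+\sum_{2^l>\sqrt T}\|\Delta_l\theta^T\|_p .
\]
The claim follows from \eqref{sums} and the previous case, applied with a smaller $\eta$.
\end{proof}

We can now close the estimates.

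\begin{proposition}\label{prop:global}
There are $T_0\ge4$ and $\varepsilon_1,C>0$, independent of $\delta$, with the following property. Suppose that $T^*>T_0$ and
\[
\cI:=\sum_j2^j\sup_{1\le T\le T_0}a_j^\infty(T)\le\varepsilon_1 .
\]
Then $T^*=\infty$ and $\sum_j2^j\sup_{T\ge1}a_j^\infty(T)\le C\cI$. Moreover, $\sup_T\cM(T)\le C\cM(T_0)$ for every $p$ and every admissible $c$ with $\|\theta_0\|_{L^p,c}<\infty$.
\end{proposition}

\begin{proof}
Assume \eqref{boot}, with $\kappa\le\kappa_\eta$ and $T\ge T_\eta$. By \eqref{loc}, \eqref{frameY} and Lemma \ref{lem:comm}, $\|\cD\Delta_j\theta^T\|_p\lesssim c_j\cM$ on $J$. Proposition \ref{prop:density}, \eqref{interp} and Young's inequality then give
\[
\|\Delta_j\theta^T\|_{Y^p(J)}\le c_j\big(C'_\eta\|\theta_0\|_{L^p,c}+C\eta^{1-\beta}\cM\big).
\]
By Proposition \ref{prop:max} and \eqref{low}, for all $j$,
\[
a_j^p(T)\le c_j\big(C''_\eta\|\theta_0\|_{L^p,c}+C(\eta^{1-\beta}+\omega)\cM(T)\big).
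\]
Fix $\eta$, and then $\kappa$ and $T_0$, so that $C(\eta^{1-\beta}+\omega)\le1/2$ for $T\ge T_0$. The last estimate applies at every time in $[T_0,T]$, and $\cM(T)$ is finite by Lemma \ref{lem:finite}. Thus
\begin{equation}\label{closed}
\eqref{boot}\ \text{ implies }\ \cM(T)\le C\cM(T_0).
\end{equation}

We may assume $\cI>0$. Take $p=\infty$ and let $c$ be the envelope of $(\sup_{T\le T_0}a_j^\infty(T))_j$, so that $\cM(T_0)\le1$. As long as \eqref{boot} holds, \eqref{closed} gives $a_j^\infty(T)\le Cc_j$. Hence $\cZ(T)\le C\cI\le\kappa/2$ if $\varepsilon_1$ is small. Since $\cZ$ is continuous, \eqref{boot} holds for all $T<T^*$. By \eqref{back} and Proposition \ref{prop:lwp}, $T^*=\infty$. The last assertion is \eqref{closed}.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\delta=1$, shift time by one, and choose $\beta\in(0,1/4]$ with $\beta<s<m-2\beta$. We may assume $\theta_0\ne0$. Apply \eqref{gron} and Lemma \ref{lem:finite} with the envelope of $(\|\Delta_j\theta_0\|_\infty)$. For small $\varepsilon$ they give $T^*>T_0$, $\sup_{[1,T_0]}\|\theta\|_{\B}\le1$ and $\cI\lesssim\varepsilon$. So Proposition \ref{prop:global} applies.

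Now let $c$ be the envelope of $(\|\Delta_j\theta_0\|_p)$. Lemma \ref{lem:finite} gives $\cM(T_0)\lesssim1$. Therefore $a_j^p(T)\lesssim c_j$ for all $T$, and
\begin{equation}\label{master}
\Big\|\Big(2^{js}\sup_{T\ge1}a_j^p(T)\Big)_j\Big\|_{\ell^q}\le C\|\theta_0\|_{B^s_{p,q}} .
\end{equation}
With \eqref{back}, this proves \eqref{bound}. By \eqref{compa} and \eqref{low},
\[
\|\theta(T)-\theta_0^*\|_p+\sqrt T\|u_h(T)\|_p+T\|u_d(T)\|_p\lesssim\sum_{2^j>\sqrt T}a_j^p(T)\le CT^{-s/2}\|\theta_0\|_{B^s_{p,q}},
\]
which is \eqref{decay}. Finally, $\|\Delta_j(\theta(T)-\theta_0^*)\|_p$ is $O(c_j)$ uniformly in $T$, and tends to zero for each $j$. If $q<\infty$, dominated convergence gives convergence in $B^s_{p,q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We move the rough part of $\rho_s$ into the perturbation, and use the uniformity in $\delta$. Take $m=2$ and $\beta=1/4$. For $\lambda=2^n$, put $\rho^\flat=S_n\rho_s$ and
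\[
\theta(t,y,z)=\lambda\,(\rho-\rho^\flat)\big(\lambda^2(t-1),y,z/\lambda\big).
\]
Then \eqref{IPM} is equivalent to \eqref{S} with $\delta=\lambda^{-2}$ and coefficient $N_n(z)=(S_nN)(z/\lambda)$; the rescaled velocity is $(\lambda^2u_h,\lambda^3u_d)$. For large $n$ we have $N_n\ge\frac12\inf N$ and $\|N_n\|_{C^2}\le C\|N\|_\infty$. Hence the constants $T_0,\varepsilon_1,C$ of Proposition \ref{prop:global} do not depend on $n$.

The density $\rho_s$ corresponds to the steady solution $\vartheta(z)=\lambda(\rho_s-\rho^\flat)(z/\lambda)$, and
\[
\|\vartheta\|_{\B}+\|\rho_s-\rho^\flat\|_{\B}\lesssim\sum_{j>n}\|\Delta_jN\|_\infty\longrightarrow0\qquad(n\to\infty).
\]
Given $\eta'\in(0,\varepsilon_1)$, fix $n$ so that the left side is less than $\eta'$.

Let $\rho_0-\rho_s\to0$ in $\B$. By Proposition \ref{prop:lwp}, eventually $T^*>T_0$, and $(\theta,u)\to(\vartheta,0)$ in $C([1,T_0];\B)$. For a fixed block $K_j$, it follows that $\cD K_j\theta=K_j(N_nu_d)+[\un,K_j]\theta$ tends to zero uniformly. By \eqref{interp},
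\[
\sup_{T\le T_0}a_j^\infty(T)\longrightarrow\|\Delta_j\vartheta\|_\infty\qquad\text{for each }j .
\]
By Lemma \ref{lem:finite}, the left side is at most $C_nc_j$, where $c$ is the envelope of $(\|\Delta_j\theta_0\|_\infty)$. The sequences $(2^jc_j)$ converge in $\ell^1$, so $\cI\to\|\vartheta\|_{\B}$. Hence there is $\varepsilon>0$ such that $\cI\le\eta'$ whenever $\|\rho_0-\rho_s\|_{\B}\le\varepsilon$.

By Proposition \ref{prop:global} and \eqref{back}, the solution is then global and $\|\theta(t)\|_{\B}\lesssim\eta'$. As in the previous proof, $\theta(t)\to\theta_0^*$ in $\B$. Finally, $f\mapsto\lambda^{-1}f(y,\lambda z)$ is bounded on $\B$ uniformly in $\lambda\ge1$, because it maps $\Delta_jf$ to a function with spectrum in $\{|\xi|\le\lambda2^j\}$. Thus $\|\rho(t)-\rho_s\|_{\B}\le C\eta'$ and $\rho(t)-\rho_0^*\to0$ in $\B$. It remains to choose $\eta'\le\eta/C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
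The equation is invariant under $\theta\mapsto\lambda^{-1}\theta(t,\lambda x)$. For $\lambda=2^n$, regard $f_\lambda=\chi(|x|)\lambda^{-1}\theta_0(\lambda x)$ as a function on $\Omega$. For $s>0$,
\[
\|f_\lambda\|_{B^s_{p,q}(\Omega)}\le C\lambda^{s-1-d/p}\big(\|\theta_0\|_{\dot B^s_{p,q}}+\lambda^{-s}\|\theta_0\|_p\big).
\]
So Theorem \ref{thm2} applies to $f_\lambda$ for large $\lambda$. Undoing the dilation gives global solutions $(\theta_\lambda,u_\lambda)$ with horizontal period $2\pi\lambda$ and data $\chi(|x|/\lambda)\theta_0$. They are uniformly Lipschitz in $x$. Since $\frac d{dt}\|\theta_\lambda\|_2^2=-2\|u_\lambda\|_2^2$, they are also bounded in $L^2$ of a period cell, with Lebesgue measure. Thus $\theta_\lambda$, $u_\lambda$ and $\partial_t\theta_\lambda$ are uniformly bounded.

Along a subsequence, $\theta_\lambda\to\theta$ locally uniformly. Any limit point $u(t)$ of $u_\lambda(t)$ is in $L^2$ and divergence-free, and $u+\theta e_d$ is curl-free. So it is the Darcy velocity of $\theta(t)$, and $\theta$ is a solution on $\R^d$. It is unique by the $L^2$ estimate for the difference of two Lipschitz solutions.

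Let $W=(\theta,\sqrt{1+t}\,u_h,(1+t)u_d)$, and let $\dot\Delta_j^t$ be the homogeneous dyadic blocks in the variable $(\sqrt{1+t}\,\xi_h,\xi_d)$. By \eqref{master} and Fatou's lemma,
\begin{equation}\label{masterR}
\Big\|\Big(2^{js}\sup_{t\ge0}\|\dot\Delta_j^tW(t)\|_p\Big)_{j\in\mathbb Z}\Big\|_{\ell^q}\le C_s\|\theta_0\|_{\dot B^s_{p,q}}
\end{equation}
whenever $\theta_0\in B^s_{p,q}$, $s>0$, and $\varepsilon$ is small in terms of $s$. The case $(s,p,q)=(1,\infty,1)$ gives the bound in $\dot B^1_{\infty,1}$, with uniform control of high frequencies. Since $\partial_t\theta$ is bounded in $L^2\cap L^\infty$, it also gives continuity in time. By Bernstein's inequality,
\[
\|\dot\Delta_j^tf\|_\infty\lesssim2^{jd/2}(1+t)^{-(d-1)/4}\|\dot\Delta_j^tf\|_2 .
\]
Dominated convergence and the $L^2$ bound now give $\|\theta(t)\|_{\B}\to0$.

Let $\theta_0\in H^k$ with $k>d/2$. The case $(k,2,2)$ of \eqref{masterR} gives the $H^k$ bound, again with uniform control of high frequencies. So it suffices to prove that $\|\theta(t)\|_2\to0$. The cases $(d/2,2,1)$ and $(1,2,1)$ give
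\[
(1+t)^{(d-1)/4}\|W\|_\infty+\sqrt{1+t}\,\|\nabla_y\theta\|_2+\|\partial_z\theta\|_2\le C\|\theta_0\|_{H^k}.
\]
Hence $\un\theta\in L^1(0,\infty;L^2)$. As noted in \cite{LL}, this suffices by Duhamel's formula, because the contraction semigroup $e^{-t|D_h|^2/|D|^2}$ tends strongly to zero on $L^2(\R^d)$.
\end{proof}

\appendix
\section{Instability below the Lipschitz threshold}\label{app}

The following argument adapts the ``bubble'' mechanism of Kiselev and Yao \cite{KY}.

\begin{theorem}
Let $\rho_s$ satisfy \eqref{stable} with $N\in C^2_b$. Suppose that $d/p<s<1+d/p$, or that $s=1+d/p$ and $q>1$. Then there are $\theta_0\in C_c^\infty(\Omega)$, arbitrarily small in $B^s_{p,q}$, for which the classical solution either breaks down in finite time or satisfies $\sup_t\|\rho(t)-\rho_s\|_{B^s_{p,q}}=\infty$.
\end{theorem}

\begin{proof}
There is $r>1$ with $B^{1+d/p}_{p,r}\hookrightarrow B^s_{p,q}$. Take $f,g\in C_c^\infty(\{|x|<1\})$ with $f=z$ and $g=|x|^2$ near the origin. For $M>\|N'\|_\infty$, put
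\[
\theta_0=\frac{N(0)}n\sum_{i=1}^n2^{-i}f(2^ix)-M4^{-n}g(2^nx).
\]
We have $2^{j(1+d/p)}\|\Delta_j(2^{-i}f(2^i\cdot))\|_p\lesssim2^{-|i-j|}$, and likewise for $g$. So the norm of $\theta_0$ in $B^{1+d/p}_{p,r}$ is $O(n^{1/r-1})$. Near the origin $\rho_0=\rho_s(z)+N(0)z-M|x|^2$. Hence there are a ball $\mathcal B$ centered at $0$ and $\mu>0$ such that $\rho_0\le\rho_0(0)-\mu$ on $\partial\mathcal B$.

Lift the flow to $\R^d$. A horizontal ray from $X_t(0)$ must cross $X_t(\partial\mathcal B)$. So at every time, $\theta(t)$ has oscillation at least $\mu$ on some horizontal torus.

Suppose that the solution is global and bounded in $B^s_{p,q}$, and thus in some $C^\alpha$ with $\alpha>0$. By \eqref{gron}, $\theta(t)\in L^2$. The function $e=\int_{\rho_s(z)}^\rho(z-\rho_s^{-1}(a))\,da$ satisfies $0\le e\lesssim\theta^2$ and $\cD e=\theta u_d$. Therefore $\frac d{dt}\int e=-\|u\|_2^2$, and $\|u(t_i)\|_2\to0$ along some sequence of times. Since $\nabla_y\theta=\partial_zu_h-\nabla_yu_d$, we get $\|\nabla_yS_j\theta(t_i)\|_\infty\to0$ for every fixed $j$. On the other hand, $\|\theta-S_j\theta\|_\infty\le C2^{-\alpha j}$ uniformly in time. So the horizontal oscillation of $\theta(t_i)$ tends to zero, which is a contradiction.
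\end{proof}

\end{document}
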